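\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Sur}{\mathsf{S}}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{notn}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Universal uniform spaces with second countable topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when there is a universal member among the uniform spaces with second countable topology and uniform weight at most $\kappa$. This happens exactly when some set of $\kappa$ reals maps continuously onto every nonempty set of at most $\kappa$ reals. The condition is refutable for $\kappa=\cc$ and independent of ZFC for $\aleph_0<\kappa<\cc$, even given $2^\kappa=\cc$. It also characterizes the existence of universal objects among the spaces, the groups, and the locally convex spaces which have a countable network and weight at most $\kappa$.
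\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be separated uniform spaces. A {\em uniform embedding} of $Y$ into $X$ is a uniform isomorphism between $Y$ and a subspace of $X$. A member of a class of uniform spaces is {\em universal} if every member of the class embeds uniformly into it. Two weights are attached to $X$. Its {\em topological weight} is the least infinite size of a base for its topology, and its {\em uniform weight} is the least infinite size of a base of entourages. We write $\UU_\kappa$ for the class of uniform spaces of countable topological weight and uniform weight at most $\kappa$. The open entourages always form a base, so only the cardinals $\kappa\le\cc$ are relevant.

Universal uniform spaces subject to cardinal restrictions were studied by Kulpa in \cite{Kulpa}. The universality problem for classes in which both weights are bounded has been raised by Megrelishvili; see \cite{MegSurvey} and \cite[Question 1.19]{MegBook}. There is no difficulty in finding a space of the right uniform weight which contains every member of $\UU_\kappa$.

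\begin{fact}\label{fact.BM}
The uniformity of a separable uniform space $Y$ of uniform weight at most $\kappa$ is generated by at most $\kappa$ maps into the Banach space $C[0,1]$. Hence $Y$ embeds uniformly into $C[0,1]^\kappa$.
\end{fact}

\begin{proof}
The uniformity is generated by at most $\kappa$ uniformly continuous pseudometrics. Each of the associated metric spaces is separable, so it embeds isometrically into $C[0,1]$ by the Banach--Mazur Theorem.
\end{proof}

In particular $C[0,1]$ is universal in $\UU_{\aleph_0}$. For uncountable $\kappa$, however, $C[0,1]^\kappa$ is not second countable, and we know of no earlier positive result.

A different universality problem has been studied for sets of reals. Baldwin and Beaudoin showed in \cite{BB} that under Martin's Axiom any two $\kappa$-dense subsets of the Cantor space are homeomorphic, for $\kappa<\cc$. In \cite{Switzer}, Switzer investigated the weaker statement, proposed by Medini, that some set of $\kappa$ reals contains a topological copy of every other. He showed that it fails in the Cohen and random models for $\aleph_0<\kappa<\cc$, and that it does not imply $2^\kappa=\cc$.

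In this paper we solve the universality problem for uniform spaces of countable topological weight. We do not treat uncountable topological weight. The answer is given by the dual of Medini's statement. By Theorem \ref{thm.main}, the class $\UU_\kappa$ has a universal member if and only if some set of $\kappa$ reals maps continuously {\em onto} every nonempty set of at most $\kappa$ reals. The same theorem gives this criterion for precompact uniformities, and for spaces, groups and locally convex spaces with a countable network.

In Section \ref{sec.models} we test the criterion. It fails whenever $2^\kappa>\cc$, and so for $\kappa=\cc$. It holds if there is a Q-set of size $\kappa$ and either $\kappa<\mathfrak{b}$ or $\kappa\ge\mathfrak{d}$. Thus Martin's Axiom yields a universal member of $\UU_\kappa$ for every $\kappa<\cc$. In the Cohen and random models there is none for any uncountable $\kappa$.

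\section{Notation and basic facts}

All topological spaces are Tychonoff, all uniformities are separated, and all vector spaces are real. The letters $\kappa$ and $\mu$ denote cardinals with $\aleph_0\le\kappa\le\mu\le\cc$. A family of maps {\em generates} a topology or a uniformity if that is the coarsest one making all the maps continuous, respectively uniformly continuous. Our reference for general topology is \cite{Engelking}.

By a {\em set of reals} we mean a space homeomorphic to a subspace of $2^\om$. Thus $\om$ and $\om^\om$ are sets of reals, as are subspaces and finite products of sets of reals.

\begin{defn}
$\Sur(\kappa,\mu)$ is the following statement: there is a set of reals $Z$ with $|Z|\le\mu$ such that every nonempty set of reals of size at most $\kappa$ is a continuous image of $Z$.
\end{defn}

The three facts of this section are classical. The first shows that, to verify $\Sur(\kappa,\mu)$, it is enough to find surjections defined on closed subsets of $Z$.

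\begin{fact}\label{fact.retract}
Every nonempty closed subset $K$ of a set of reals $Z$ is a retract of $Z$.
\end{fact}

\begin{proof}
Assume $Z\sse 2^\om$. For each $s\in 2^{<\om}$ which has an extension in $K$, choose one such extension $k_s$. Let $\rho$ be the identity on $K$. If $z\in Z\setminus K$, then $z$ has a longest initial segment $s$ with an extension in $K$, and we put $\rho(z)=k_s$. The map $\rho$ is locally constant off $K$. If $k\in K$ and $z\re n=k\re n$, then $\rho(z)\re n=k\re n$. So $\rho$ is also continuous at the points of $K$.
\end{proof}

A {\em network} for a space is a family of subsets such that every open set is a union of members of the family. Following Michael \cite{Michael}, we call a space {\em cosmic} if it has a countable network. Cosmic spaces are separable and Lindel\"of. The property passes to subspaces, finite products and continuous images, and a countable union of cosmic subspaces is cosmic. We write $C_p(X)$ for the space of continuous real functions on $X$ with the topology of pointwise convergence.

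\begin{fact}[Michael \cite{Michael}]\label{fact.cosmic}
Let $X$ be cosmic.
\begin{enumerate}
\item There is a continuous bijection from a set of reals onto $X$.
\item $C_p(X)$ is cosmic.
\end{enumerate}
\end{fact}

\begin{proof}
Let $\{N_i:i<\om\}$ be a network for $X$.

(1) The map $x\mapsto\{i:x\in N_i\}$ is an injection of $X$ into $2^\om$. Its inverse is continuous, since the image of each $N_i$ is relatively clopen in the range.

(2) Consider the sets $\{g\in C_p(X):g[N_i]\sse I\}$, where $i<\om$ and $I$ is an open interval with rational endpoints. Their finite intersections form a network.
\end{proof}

The last fact is the usual coding of partial continuous maps by reals. What we need from it is that evaluation is jointly continuous.

\begin{fact}\label{fact.code}
Let $P$ and $E$ be separable metrizable spaces. There is a partial map $\ev_{P,E}$ from $2^\om\times P$ to $E$, continuous on its domain, with the following property. For every $M\sse P$ and every continuous $f:M\to E$ there is a $c\in 2^\om$ such that $\ev_{P,E}(c,x)$ is defined and equals $f(x)$ for all $x\in M$.
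\end{fact}

\begin{proof}
Fix bases $\{O_i:i<\om\}$ of $P$ and $\{W_j:j<\om\}$ of $E$, and identify $2^\om$ with $\mathcal{P}(\om\times\om)$. Put $\ev_{P,E}(c,x)=v$ if
\[
\{W_j:\text{for some } i,\ (i,j)\in c\text{ and }x\in O_i\}
\]
is a neighborhood base at $v$. There is at most one such $v$.

Suppose that $\ev_{P,E}(c,x)$ lies in an open set $W$. Choose $(i,j)\in c$ with $x\in O_i$ and $W_j\sse W$. Every $(c',x')$ in the domain with $(i,j)\in c'$ and $x'\in O_i$ is sent into $W_j$. This proves continuity. Given $f$, the set $c=\{(i,j):f[O_i\cap M]\sse W_j\}$ is as required.
\end{proof}

We call such a $c$ a {\em code} for $f$.

\section{Parametrizing families of continuous maps}

In this section we construct universal objects from $\Sur(\kappa,\mu)$. Let $H$ denote the Hilbert cube $[0,1]^\om$. The next theorem describes a whole family of $\kappa$ continuous maps by one real, in such a way that each member of the family depends continuously on that real.

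\begin{thm}\label{thm.param}
Suppose that $Z$ witnesses $\Sur(\kappa,\mu)$, and let $E$ be a separable metrizable space. There are a set $D\sse 2^\om\times H$ and continuous maps $\Phi_z:D\to E$ $(z\in Z)$ with the following property. Whenever $M\sse H$ and $\mathcal{F}$ is a nonempty family of at most $\kappa$ continuous maps from $M$ to $E$, there is an $r\in 2^\om$ such that $\{r\}\times M\sse D$ and
\begin{equation}\label{eq.exact}
\{\Phi_z(r,\cdot)\re M:z\in Z\}=\mathcal{F}.
\end{equation}
\end{thm}

\begin{proof}
Assume $Z\sse 2^\om$. Let $D$ be the set of pairs $(r,x)$ for which
\[
\Phi_z(r,x)=\ev_{H,E}\bigl(\ev_{2^\om,2^\om}(r,z),\,x\bigr)
\]
is defined for every $z\in Z$. By Fact \ref{fact.code}, each $\Phi_z$ is continuous on $D$.

Given $M$ and $\mathcal{F}$, choose a code $c_f$ for each $f\in\mathcal{F}$. There is a continuous surjection $\varphi:Z\to\{c_f:f\in\mathcal{F}\}$. Let $r$ be a code for $\varphi$. If $z\in Z$ and $\varphi(z)=c_f$, then $\Phi_z(r,x)$ is defined and equals $f(x)$ for every $x\in M$. Hence $\{r\}\times M\sse D$, and the left side of (\ref{eq.exact}) is contained in the right. The other inclusion holds because $\varphi$ is onto.
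\end{proof}

Both inclusions in (\ref{eq.exact}) matter below. One prevents the structure induced on $\{r\}\times M$ from being too coarse, and the other prevents it from being too fine.

\begin{thm}\label{thm.unif}
Assume $\Sur(\kappa,\mu)$. Then some member of $\UU_\mu$ contains a uniform copy of every member of $\UU_\kappa$, and some precompact member of $\UU_\mu$ contains a uniform copy of every precompact member of $\UU_\kappa$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm.param} with $E=C[0,1]$. Give $D$ the uniformity generated by the maps $\Phi_z$ $(z\in Z)$ together with the inclusion of $D$ into the compact metrizable space $2^\om\times H$. This uniformity is separated and has weight at most $\mu$. Since each $\Phi_z$ is continuous, it induces the topology which $D$ inherits from $2^\om\times H$. So $D\in\UU_\mu$.

Let $Y\in\UU_\kappa$, and fix a countable base for $Y$. For each pair $(O,O')$ of basic sets choose, if there is one, a uniformly continuous function $Y\to[0,1]$ which is $1$ on $O$ and $0$ off $O'$. Whenever $y\in O'$, such a function exists for some basic $O$ containing $y$. The chosen functions therefore separate points from closed sets, and they yield a uniformly continuous topological embedding $i:Y\to H$.

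By Fact \ref{fact.BM}, the uniformity of $Y$ is generated by a nonempty family $\mathcal{F}$ of at most $\kappa$ maps into $E$. Take $r$ as in Theorem \ref{thm.param} for the set $M=i[Y]$ and the family $\{f\circ i^{-1}:f\in\mathcal{F}\}$. Define an injection $e:Y\to D$ by $e(y)=(r,i(y))$. By (\ref{eq.exact}), $\{\Phi_z\circ e:z\in Z\}=\mathcal{F}$. The uniformity which $e$ pulls back from $D$ is thus generated by $\mathcal{F}\cup\{i\}$. As $i$ is uniformly continuous, this is the given uniformity of $Y$. Hence $e$ is a uniform embedding.

For the second assertion, use $E=[0,1]$ instead. Then $D$ is precompact, since its uniformity is generated by maps into compact spaces. If $Y\in\UU_\kappa$ is precompact, its completion is a compact space of weight at most $\kappa$, which embeds into $[0,1]^\kappa$. So the uniformity of $Y$ is generated by at most $\kappa$ maps into $[0,1]$, and the argument above applies.
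\end{proof}

For groups we use two known results. Guran \cite{Guran} proved that every Lindel\"of topological group is topologically isomorphic to a subgroup of a product of second countable groups. Uspenskij \cite{Uspenskij} proved that every second countable group is topologically isomorphic to a subgroup of the Polish group $\mathrm{Homeo}(H)$.

\begin{thm}\label{thm.cosmic}
Assume $\Sur(\kappa,\mu)$. In each of the categories of topological spaces, topological groups and locally convex spaces, there is a cosmic object of weight at most $\mu$ into which every cosmic object of weight at most $\kappa$ embeds.
\end{thm}

\begin{proof}
Let $E$ be $[0,1]$, $\mathrm{Homeo}(H)$ or $C[0,1]$, respectively, and apply Theorem \ref{thm.param}. The set
\[
X_0=\{(\Phi_z(d))_{z\in Z}:d\in D\}\sse E^Z
\]
is a continuous image of $D$, hence cosmic. In the three cases let $X$ be $X_0$, the subgroup generated by $X_0$, and the linear span of $X_0$. Then $X$ is a countable union of continuous images of finite powers of $X_0$ or of $\mathbb{R}\times X_0$. So $X$ is cosmic. Its weight is at most $\mu$, because $|Z|\le\mu$.

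Let $Y$ be a cosmic object of weight at most $\kappa$. Its topology is generated by a nonempty family $\mathcal{F}$ of at most $\kappa$ morphisms into $E$. For spaces this is Tychonoff's embedding theorem. For groups it follows from the results of Guran and Uspenskij, by keeping finitely many factors for each member of a base at the identity. For locally convex spaces, apply the Banach--Mazur Theorem to the separable normed spaces given by at most $\kappa$ generating seminorms.

By Fact \ref{fact.cosmic} there are $M\sse 2^\om\sse H$ and a continuous bijection $p:M\to Y$. Take $r$ as in Theorem \ref{thm.param} for the family $\{f\circ p:f\in\mathcal{F}\}$. We obtain a surjection $z\mapsto f_z$ from $Z$ onto $\mathcal{F}$ such that $\Phi_z(r,x)=f_z(p(x))$ for all $x\in M$. The morphism $y\mapsto(f_z(y))_{z\in Z}$ is an embedding of $Y$ into $E^Z$, and its range lies in $X_0$.
\end{proof}

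\section{Recovering sets of reals from embeddings}

We turn to the converse. It requires only countable test spaces, which come from the familiar almost disjoint family of branches of the binary tree.

\begin{notn}
Let $T=2^{<\om}$, and for $t\in T$ let $T[t]=\{u\in T:t\sse u\}$. For $x\in 2^\om$ let $b_x=\{x\re n:n<\om\}$, and let $\chi_x$ be the characteristic function of $b_x$. For $S\sse 2^\om$ we define the following.
\begin{enumerate}
\item $\mathcal{I}_S$ is the ideal on $T$ generated by the finite sets and the sets $b_x$ with $x\in S$.
\item $Y_S$ is the set $T\cup\{\infty\}$, with the uniformity generated by the characteristic functions of the sets $\{t\}$ $(t\in T)$ and $b_x$ $(x\in S)$.
\item $N_S$ is the uniform subspace of $Y_S$ with underlying set $T$.
\end{enumerate}
\end{notn}

Distinct branches have finite intersection, so $b_x\in\mathcal{I}_S$ if and only if $x\in S$. No $T[t]$ belongs to $\mathcal{I}_S$, since a member of $\mathcal{I}_S$ meets the levels of $T$ in sets of bounded size. In $Y_S$ the points of $T$ are isolated, and the neighborhoods of $\infty$ are the complements of the members of $\mathcal{I}_S$. In particular $N_S$ is dense in $Y_S$. If $|S|\le\kappa$, then $Y_S$ is a countable subspace of $\{0,1\}^\kappa$, and $N_S$ is a precompact, topologically discrete member of $\UU_\kappa$.

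\begin{lem}\label{lem.decode}
Let $X$ be cosmic, and let $\mathcal{G}$ be a family of at most $\mu$ continuous functions from $X$ to $[0,1]$. There is a set of reals $Z$ with $|Z|\le\mu$ which has the following property. Suppose that $S\sse 2^\om$ and $e:T\to X$ satisfy:
\begin{enumerate}
\item[(a)] for each $g\in\mathcal{G}$, the function $g\circ e$ extends continuously to $Y_S$;
\item[(b)] for each $x\in S$ there is a $g\in\mathcal{G}$ such that $g\circ e$ is $1$ on $b_x$ and is $0$ outside some member of $\mathcal{I}_S$.
\end{enumerate}
Then $S$ is a continuous image of a closed subset of $Z$.
\end{lem}

\begin{proof}
Regard $\mathcal{G}$ as a subspace of $C_p(X)$. By Fact \ref{fact.cosmic}, there is a continuous bijection $z\mapsto g_z$ from a set of reals $Z_0$ onto $\mathcal{G}$. Let $Z=T\times Z_0$, where $T$ is discrete.

Let $S$ and $e$ satisfy (a) and (b). Define $K$ to be the set of $(t,z)\in Z$ such that
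\begin{equation}\label{eq.branch}
(g_z\circ e)\re T[t]=\chi_x\re T[t]\quad\text{for some }x\in 2^\om\text{ extending }t.
\end{equation}
Fix $t$. The map $x\mapsto\chi_x\re T[t]$ is a continuous injection of the compact set $\{x\in 2^\om:t\sse x\}$ into $[0,1]^{T[t]}$. It is therefore a homeomorphism onto a closed set. The map $z\mapsto(g_z\circ e)\re T[t]$ is continuous. It follows that $K$ is closed in $Z$, that the $x$ in (\ref{eq.branch}) is unique, and that the map $\psi:K\to 2^\om$ sending $(t,z)$ to this $x$ is continuous. We show that $\psi[K]=S$.

Suppose that $\psi(t,z)=x$. By (a), $g_z\circ e$ has a continuous extension $h$ to $Y_S$. Let $t'$ be the immediate successor of $t$ which is not in $b_x$. Then $h$ vanishes on $T[t']$. This set is not in $\mathcal{I}_S$, so $\infty$ lies in its closure and $h(\infty)=0$. Hence $\{u\in T:h(u)=1\}\in\mathcal{I}_S$. This set contains all but finitely many elements of $b_x$, so $x\in S$.

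Conversely, let $x\in S$, and take $g=g_z$ as in (b). There are a finite $F\sse T$ and points $x_1,\dots,x_k$ different from $x$ such that $g\circ e$ vanishes outside $F\cup b_x\cup b_{x_1}\cup\dots\cup b_{x_k}$. If $t$ is a long enough initial segment of $x$, then $T[t]$ misses $F$ and each $b_{x_j}$. For such a $t$ we have $(t,z)\in K$ and $\psi(t,z)=x$.
\end{proof}

\begin{thm}\label{thm.converse}
Each of the following implies $\Sur(\kappa,\mu)$.
\begin{enumerate}
\item There is a family of at most $\mu$ cosmic uniform spaces, each of uniform weight at most $\mu$, such that every $N_S$ with $|S|\le\kappa$ embeds uniformly into one of them.
\item There is a family of at most $\mu$ cosmic spaces, each of weight at most $\mu$, such that every $Y_S$ with $|S|\le\kappa$ embeds topologically into one of them.
\end{enumerate}
\end{thm}

\begin{proof}
For each $X$ in the family we first find a set $\mathcal{G}$, depending on $X$ alone, such that every embedding of the given kind satisfies (a) and (b) of Lemma \ref{lem.decode}.

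(1) Fix a countable dense set $A\sse X$. Fix also a family $\mathcal{P}$ of at most $\mu$ uniformly continuous pseudometrics such that the sets $\{d<1/n\}$, for $d\in\mathcal{P}$ and $n\ge1$, form a base of entourages. Let $\mathcal{G}$ consist of the functions
\[
g_{d,F,n}(p)=\max\bigl\{0,\min\{1,\,2-n\,d(p,F)\}\bigr\},
\]
where $d\in\mathcal{P}$, $n\ge 1$, and $F\sse A$ is finite and nonempty.

Let $e:N_S\to X$ be a uniform embedding. For $g\in\mathcal{G}$, the function $g\circ e$ is uniformly continuous on the dense subspace $N_S$ of $Y_S$. So (a) holds.

Let $x\in S$. Since $\chi_x$ is uniformly continuous on $N_S$, there are $d\in\mathcal{P}$ and $n\ge1$ such that
\[
d(e(u),e(v))\ge 3/n\quad\text{whenever }u\in b_x\text{ and }v\in T\setminus b_x.
\]
As $N_S$ is precompact, $e[b_x]$ contains a finite $\frac1{2n}$-net of itself with respect to $d$. Replace each point of the net by a point of $A$ at $d$-distance less than $\frac1{2n}$, and call the resulting set $F$. Then $d(e(u),F)\le 1/n$ for $u\in b_x$, while $d(e(v),F)\ge 2/n$ for $v\notin b_x$. Thus $g_{d,F,n}\circ e=\chi_x$, and (b) holds.

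(2) Fix a base for $X$ of size at most $\mu$. For each pair $(O,O')$ of basic sets choose, if there is one, a continuous function $X\to[0,1]$ which is $0$ on $O$ and $1$ off $O'$. Let $\mathcal{G}$ be the set of chosen functions.

Let $e:Y_S\to X$ be a topological embedding. Clearly $e\re T$ satisfies (a). If $x\in S$, then $e(\infty)$ has a basic neighborhood $O'$ which misses $e[b_x]$. By complete regularity, a function $g$ was chosen for some pair $(O,O')$ with $e(\infty)\in O$. Then $g\circ e$ is $1$ on $b_x$ and vanishes on a neighborhood of $\infty$. So (b) holds.

In either case, list the family as $\{X_a:a\in B\}$, where $B\sse 2^\om$ and $|B|\le\mu$. Let $Z_a\sse 2^\om$ be given by Lemma \ref{lem.decode} for $X_a$, and put
\[
Z=\bigcup_{a\in B}\{a\}\times Z_a\sse 2^\om\times 2^\om.
\]
Then $|Z|\le\mu$, and each $\{a\}\times Z_a$ is closed in $Z$. So every nonempty $S\sse 2^\om$ of size at most $\kappa$ is a continuous image of a closed subset of $Z$. By Fact \ref{fact.retract}, it is a continuous image of $Z$.
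\end{proof}

We can now state the main result. Universal objects correspond to the case $\mu=\kappa$.

\begin{thm}\label{thm.main}
For $\aleph_0\le\kappa\le\mu\le\cc$, the following are equivalent.
\begin{enumerate}
\item $\Sur(\kappa,\mu)$.
\item Some member of $\UU_\mu$ contains a uniform copy of every member of $\UU_\kappa$.
\item Some precompact member of $\UU_\mu$ contains a uniform copy of every precompact member of $\UU_\kappa$.
\item Some cosmic space of weight at most $\mu$ contains a copy of every cosmic space of weight at most $\kappa$.
\item The analogue of {\rm(4)} holds for topological groups.
\item The analogue of {\rm(4)} holds for locally convex spaces.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{thm.unif} and \ref{thm.cosmic}, (1) implies all the other statements. Each of (2) and (3) implies (1) by Theorem \ref{thm.converse}(1), and (4) implies (1) by Theorem \ref{thm.converse}(2).

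If $|S|\le\kappa$, then $Y_S$ is a countable subspace of $\mathbb{R}^\kappa$. Its linear span is a cosmic locally convex space of weight at most $\kappa$, and in particular a cosmic topological group. So an object as in (5) or (6) contains a topological copy of every such $Y_S$, and Theorem \ref{thm.converse}(2) applies again.
\end{proof}

\begin{cor}
Suppose that $\UU_\kappa$ has no universal member. Then for any $\kappa$ members of $\UU_\kappa$ there is a countable, precompact, topologically discrete member of $\UU_\kappa$ which embeds uniformly into none of them.
\end{cor}

\begin{proof}
By Theorem \ref{thm.main}, $\Sur(\kappa,\kappa)$ fails. By Theorem \ref{thm.converse}(1), some $N_S$ is as required.
\end{proof}

\begin{rem}
Passing to completions turns (3) into a statement about compactifications. It says that some separable metrizable space $X$ has a compactification $bX$ of weight at most $\mu$ with the following property: every compactification of weight at most $\kappa$ of a separable metrizable space $Y$ is equivalent to the closure in $bX$ of a copy of $Y$ lying in $X$.
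\end{rem}

\section{Q-sets, Cohen reals, and random reals}\label{sec.models}

It remains to see when $\Sur(\kappa,\mu)$ holds. For $\mu=\cc$ this is a matter of cardinal arithmetic.

\begin{thm}\label{thm.arith}
$\Sur(\kappa,\mu)$ implies $2^\kappa=\cc$, and $2^\kappa=\cc$ implies $\Sur(\kappa,\cc)$. Hence all members of $\UU_\kappa$ embed uniformly into a single second countable uniform space if and only if $2^\kappa=\cc$. In particular, $\UU_\cc$ has no universal member.
\end{thm}

\begin{proof}
There are $\cc^\kappa=2^\kappa$ nonempty subsets of $2^\om$ of size at most $\kappa$. By Fact \ref{fact.code}, a set of reals has at most $\cc$ continuous maps into $2^\om$. This gives the first implication.

If $2^\kappa=\cc$, list those subsets as $\{S_a:a\in 2^\om\}$, and let $Z=\bigcup_a\{a\}\times S_a$. Each $S_a$ is homeomorphic to a closed subset of $Z$. By Fact \ref{fact.retract}, $Z$ witnesses $\Sur(\kappa,\cc)$. The remaining assertions follow from Theorem \ref{thm.main}.
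\end{proof}

A set of reals is a {\em Q-set} if each of its subsets is relatively $F_\sigma$. As usual, $\mathfrak{b}$ and $\mathfrak{d}$ are the least sizes of an unbounded and of a dominating family in $\om^\om$ under eventual domination. Miller showed in \cite[Section 3]{Miller} that, for $\kappa<\mathfrak{b}$, a Q-set of size $\kappa$ allows $\kappa$-sequences of $G_\delta$ sets to be parametrized by single reals. The second half of the next theorem is a relative of that result.

\begin{thm}\label{thm.Q}
If there is a Q-set of size $\kappa$, then $\Sur(\kappa,\max\{\kappa,\mathfrak{d}\})$ holds. If in addition $\kappa<\mathfrak{b}$, then $\Sur(\kappa,\kappa)$ holds.
\end{thm}

\begin{proof}
Let $A$ be a Q-set of size $\kappa$. Fix a set $B\sse\om^\om$ of size $\mathfrak{d}$ which is cofinal under everywhere domination. We show that $A\times B$ witnesses the first assertion and $A\times\om$ the second.

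Let $S\sse 2^\om$ be nonempty with $|S|\le\kappa$, and let $F:A\to S$ be an arbitrary surjection. For $n<\om$ and $i<2$, write $\{a\in A:F(a)(n)=i\}$ as the union of an increasing sequence $(C_{n,i,k})_{k<\om}$ of closed subsets of $A$. Put
\[
L_{n,i}=\{(a,h)\in A\times\om^\om:a\in C_{n,i,h(n)}\},\qquad
K=\bigcap_{n<\om}(L_{n,0}\cup L_{n,1}).
\]
Since $h\mapsto h(n)$ is locally constant, all these sets are closed in $A\times\om^\om$. Define $\psi:K\to S$ by $\psi(a,h)=F(a)$. The preimage of $\{x:x(n)=i\}$ is $K\cap L_{n,i}$, which is closed for both values of $i$. So $\psi$ is continuous. For each $a\in A$ choose $h_a\in\om^\om$ with $(a,h_a)\in K$. Then $(a,h)\in K$ whenever $h\ge h_a$ everywhere.

It follows that $\psi$ maps the closed subset $K\cap(A\times B)$ of $A\times B$ onto $S$. By Fact \ref{fact.retract}, this proves the first assertion.

Now let $\kappa<\mathfrak{b}$. Take an $h$ which eventually dominates every $h_a$, and set $h^m(n)=\max\{h(n),m\}$. For each $a$ there is an $m$ with $h^m\ge h_a$ everywhere. Therefore $(a,m)\mapsto\psi(a,h^m)$ maps the closed subset $\{(a,m):(a,h^m)\in K\}$ of $A\times\om$ continuously onto $S$. Apply Fact \ref{fact.retract} once more.
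\end{proof}

Recall that $\mathrm{MA}_\kappa$ implies that $\kappa<\mathfrak{b}$ and that every set of reals of size $\kappa$ is a Q-set (see \cite{MS}).

\begin{cor}\label{cor.MA}
$\mathrm{MA}_\kappa$ implies that $\UU_\kappa$ has a universal member. Hence under Martin's Axiom, $\UU_\kappa$ has a universal member if and only if $\kappa<\cc$.
\end{cor}

\begin{rem}
Judah and Shelah \cite{JS} produced a model with an uncountable Q-set in which $\mathfrak{d}=\aleph_1$. By the first half of Theorem \ref{thm.Q}, $\UU_{\aleph_1}$ has a universal member in that model as well.
\end{rem}

The equality $2^\kappa=\cc$ does not suffice for a universal space. We show this by the standard argument with intermediate extensions, which Switzer used in \cite{Switzer} for the embedding version of the problem.

\begin{thm}\label{thm.Cohen}
Let $V[G]$ be obtained by adding $\theta$ Cohen reals, or $\theta$ random reals with the measure algebra, where $\theta$ is uncountable. In $V[G]$, the statement $\Sur(\kappa,\mu)$ fails whenever $\aleph_1\le\kappa\le\mu<\theta$. If $\theta^{\aleph_0}=\theta$ in $V$, then in $V[G]$ no class $\UU_\kappa$ with $\kappa$ uncountable has a universal member.
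\end{thm}

\begin{proof}
Let $x_\xi$ $(\xi<\theta)$ be the generic reals. For $A\sse\theta$ in $V$, let $V_A$ be the extension by the reals $x_\xi$ with $\xi\in A$. Every real of $V[G]$ belongs to $V_B$ for some countable $B$, and $x_\xi\notin V_A$ when $\xi\notin A$.

In $V[G]$, let $Z\sse 2^\om$ have size at most $\mu$. By the countable chain condition, there is an $A\in V$ with $|A|\le\mu$ and $Z\sse V_A$. Choose $C\sse\theta\setminus A$ of size $\aleph_1$. Suppose that $\varphi$ maps $Z$ continuously onto $\{x_\xi:\xi\in C\}$. The set
\[
r=\{(s,t)\in 2^{<\om}\times 2^{<\om}:\varphi(z)\text{ extends }t\text{ for every }z\in Z\text{ extending }s\}
\]
belongs to $V_B$ for some countable $B$. For each $z\in Z$ we have
\[
\varphi(z)=\bigcup\{t:(z\re n,t)\in r\text{ for some }n\}\in V_{A\cup B}.
\]
So $\varphi$ omits $x_\xi$ for every $\xi\in C\setminus B$, a contradiction.

If $\theta^{\aleph_0}=\theta$ in $V$, then $\cc=\theta$ in $V[G]$. The last assertion now follows from Theorem \ref{thm.main} when $\kappa<\cc$, and from Theorem \ref{thm.arith} when $\kappa=\cc$.
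\end{proof}

\begin{cor}
For every uncountable cardinal $\lambda$ there are two ccc extensions satisfying $2^\lambda=\cc$ such that $\UU_\lambda$ has a universal member in the first and none in the second. The same is true of each of the other classes in Theorem \ref{thm.main}.
\end{cor}

\begin{proof}
For the first extension, force $\mathrm{MA}_\lambda$ and apply Corollary \ref{cor.MA}. For the second, add $\theta=2^\lambda$ Cohen reals. Since $\theta^\lambda=\theta$, the extension satisfies $\lambda<2^\lambda=\cc=\theta$, and Theorem \ref{thm.Cohen} applies.
\end{proof}

\section{Concluding remarks and problems}

Surjections cannot be replaced by embeddings in our criterion. By \cite{Switzer}, it is consistent with $\aleph_1<\cc<2^{\aleph_1}$ that some set of $\aleph_1$ reals contains a copy of every other. By Theorem \ref{thm.arith}, $\UU_{\aleph_1}$ has no universal member in such a model.

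Theorem \ref{thm.Q} leaves open the exact relation between the criterion and Q-sets.

\begin{question}
Does $\Sur(\kappa,\kappa)$ imply that there is a Q-set of size $\kappa$?
\end{question}

\begin{question}
Suppose that $\mathfrak{b}\le\kappa<\mathfrak{d}$ and that there is a Q-set of size $\kappa$. Must $\Sur(\kappa,\kappa)$ hold?
\end{question}

The proof of Theorem \ref{thm.converse} passes from closed subsets of $Z$ to $Z$ itself by means of Fact \ref{fact.retract}. The proof of that fact breaks down at limit levels for trees of uncountable height.

\begin{problem}
For $\aleph_0<\lambda<\nu$, characterize the existence of a universal member among the uniform spaces of topological weight at most $\lambda$ and uniform weight at most $\nu$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BB}
S. Baldwin and R. E. Beaudoin, \emph{Countable dense homogeneous spaces under Martin's axiom}, Israel J. Math. \textbf{65} (1989), 153--164.

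\bibitem{Engelking}
R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Guran}
I. I. Guran, \emph{On topological groups close to being Lindel\"of}, Soviet Math. Dokl. \textbf{23} (1981), 173--175.

\bibitem{JS}
H. Judah and S. Shelah, \emph{Q-sets, Sierpi\'nski sets, and rapid filters}, Proc. Amer. Math. Soc. \textbf{111} (1991), 821--832.

\bibitem{Kulpa}
W. Kulpa, \emph{On uniform universal spaces}, Fund. Math. \textbf{69} (1970), 243--251.

\bibitem{MS}
D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic \textbf{2} (1970), 143--178.

\bibitem{MegSurvey}
M. Megrelishvili, \emph{Topological transformation groups: selected topics}, Open Problems in Topology II (E. Pearl, ed.), Elsevier, Amsterdam, 2007.

\bibitem{MegBook}
M. Megrelishvili, \emph{Topological group actions and Banach representations}, book draft, December 2026, arXiv:2612.48855.

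\bibitem{Michael}
E. Michael, \emph{$\aleph_0$-spaces}, J. Math. Mech. \textbf{15} (1966), 983--1002.

\bibitem{Miller}
A. W. Miller, \emph{A hodgepodge of sets of reals}, arXiv:math/0603691.

\bibitem{Switzer}
C. B. Switzer, \emph{Weak Baumgartner axioms and universal spaces}, arXiv:2502.10029.

\bibitem{Uspenskij}
V. V. Uspenskij, \emph{A universal topological group with a countable base}, Funct. Anal. Appl. \textbf{20} (1986), 160--161.

\end{thebibliography}

\end{document}
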